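\documentclass[12pt]{article}
\title{Birational geometry of symplectic resolutions with smooth fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Rque}[Thm]{Remark}
\newtheorem{Exam}[Thm]{Example}
\def\0{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\C{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\Y{{\mathcal Y}}
\def\T{{\mathcal T}}
\def\E{{\mathcal E}}

\begin{document}
\maketitle

\section{Introduction}
Let $Y$ be a smooth complex algebraic variety with a symplectic form $\omega$. A projective birational morphism $\pi:Y\to X$ onto a normal variety is called a symplectic resolution. When $X$ is a normalized nilpotent orbit closure, $Y$ is a cotangent bundle $T^*(G/P)$ by Fu [Fu]. Namikawa [Na 1] proved that these resolutions are connected by Mukai flops of four types: $A$, $D$, $E_{6,I}$ and $E_{6,II}$. In the first three types $G/P$ is Hermitian symmetric, and every nontrivial fibre of $\pi$ is a smooth variety with $b_2=1$ (cf.\ [Ma], [C-F]).

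These results start from a Lie algebra. One would like to know how much of the list is forced by symplectic geometry alone. The answer is known when $X$ has an isolated singularity of dimension $\geq 4$: then $Y$ is locally $T^*\PP^n$ ([W-W], [CMS], [B-F], [L-L]). This characterizes the ordinary Mukai flop, which has a single singular stratum.

In this paper we allow any number of strata, and we assume no group action. Our main theorem (Theorem 4.1) says that {\em if every fibre of $\pi$ is smooth with $b_2\leq 1$, then $Y$ is locally the product of a ball and the cotangent bundle of an irreducible Hermitian symmetric space}. Therefore the Mukai flops of type $A$, $D$ and $E_{6,I}$ are the only symplectic flops with such fibres. The theorem applies, for example, to birational contractions of projective hyperk\"ahler manifolds of any deformation type. It is not a classification of all symplectic flops: we do not treat singular fibres or fibres with $b_2\geq 2$, and type $E_{6,II}$ is not covered.

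We use two recent preprints. By Odaka [Od], which builds on [N-O] and [X-Z], $X$ is locally a hyperk\"ahler cone. By the solution of the Campana--Peternell conjecture due to Jiang and Li [J-L], a cotangent bundle which resolves a cone is that of a flag variety, as Kaledin expected [Ka 2]. The difficulty lies between these two results. A smooth fibre need not be Lagrangian, and even a smooth Lagrangian fibre need not be homogeneous (Example 4.8).

As in [L-L], we study the source $F_0$ of a $\C^*$-action on $Y$ and the weight one part $W$ of its normal bundle. We must show that $W=0$. The new step is to trivialize $W$ on a big cell of $F_0$ by means of the flop of the Poisson deformation of $Y$. This trivialization has simple poles, and its residues are tangent to the neighbouring fibres of $\pi$. We show that they are also tangent to the central fibre, and deduce from this that $W$ vanishes.

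{\bf Notation}. Fibres carry their reduced structure. We say that $\pi$ satisfies (S) if every fibre is smooth with $b_2\leq 1$. A birational morphism is {\em small} if it contracts no divisor. A {\em symmetric space} means an irreducible compact Hermitian symmetric space, or a point.

\section{Symplectic singularities and hyperk\"ahler cones}
By Kaledin [Ka 1], the iterated singular loci of $X$ decompose it into finitely many symplectic leaves. Moreover, the restriction of $\omega$ to a subvariety of $Y$ is generically pulled back from its image in $X$ ([Ka 1, Lemma 2.9]). Hence the fibres of $\pi$ are isotropic, and $\pi$ is generically finite on every symplectic submanifold.

\begin{Thm}[Odaka]
A symplectic singularity is analytically isomorphic to the vertex of a cone $C=\mathrm{Spec}\bigoplus_{a\in\mathbf R_{\geq0}}R_a$, with $R_0=\C$, such that $C^\circ:=C_{\rm reg}\setminus\{0\}$ has a hyperk\"ahler cone metric. If $r$ is the radius function, then $r\partial_r$ acts on $R_a$ by $a$, and the following hold.

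(i) $r^2$ extends to a locally bounded plurisubharmonic function on $C$, and $\Omega:=\{1<r<2\}\subset C^\circ$ has compact closure in $C\setminus\{0\}$.

(ii) Let $h_1,\dots,h_k$ generate the ideal of $C\setminus C^\circ$. Then $|dh_i|\leq c(\sum|h_j|^2)^{-c'}$ on $\Omega$ for some constants $c,c'$.

(iii) If $f\in R_1$, then $df$ is parallel.
\end{Thm}

{\em Proof}. See [Od, Corollary 1.3]. For (i) and (iii), see Lemma 2.1 and Theorem 1.1 there. Statement (ii) follows from the polynomial lower bound for the eigenvalues of the metric in [Od, \S2.3].
\vspace{0.15cm}

We need the degrees $a$ to be integers. This is proved under extra hypotheses in [N-O] and [L-L], so we include a proof. Its first step is close to the cut-off argument of [Od].

\begin{Prop}
If $R_a\neq0$, then $a\in\mathbf Z$.
\end{Prop}

{\em Proof}. Put $u:=\log\sum|h_j|^2$ and $u_M:=\max(u,-M)$. Take a smooth function $\psi\geq0$ with compact support in $C\setminus\{0\}$, equal to $1$ on $\Omega$. We may assume $u\leq0$ on its support.

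STEP 1: We claim that $\int_\Omega|\nabla u_M|^2=o(M)$. Work on a log resolution of the ideal $(h_j)$, and put $\Theta:=(dd^cr^2)^{\dim C-1}$. Then
$$\int\psi\,du_M\wedge d^cu_M\wedge\Theta=-\int\psi u_M\,dd^cu_M\wedge\Theta+\frac12\int u_M^2\,dd^c\psi\wedge\Theta .$$
By the Chern--Levine--Nirenberg inequality, $u$ is integrable against $\Theta$. Since $u_M^2/M\leq|u|$, the last term is $o(M)$ by dominated convergence. The measures $dd^cu_M\wedge\Theta$ converge to $dd^cu\wedge\Theta$. So the upper limit of the first term divided by $M$ is at most the mass of $\psi\,dd^cu\wedge\Theta$ on $\{u=-\infty\}$. Now $dd^cu$ is the sum of a smooth form and a divisor, and each component of this divisor is contracted in $C$. Since $r^2$ is bounded and pulled back from $C$, this mass is zero.

STEP 2: Let $\xi_1,\xi_2,\xi_3$ be the images of $r\partial_r$ under the three complex structures. They are Killing fields which preserve $r$, and they generate a local action of the unit quaternions. The flow of $\xi_1$ acts on $R_a$ by $e^{ia\theta}$.

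For $x\in\Omega$ and $\zeta=b+ic$, let $\phi_x(\zeta)$ be the image of $x$ under the time one flow of $b\xi_2+c\xi_3$. Fix $\rho>0$, and let $\Delta_x$ be the largest disc about $0$ of radius $\leq\rho$ on which $\phi_x$ is defined. The map $\phi_x$ is $2$-Lipschitz. For fixed $\zeta$, the map $x\mapsto\phi_x(\zeta)$ is injective and volume preserving where it is defined. Hence
$$\int_{x\in\Omega}\int_{\Delta_x}|\nabla(u_M\circ\phi_x)|^2=o(M).$$

Suppose that $\Delta_x$ has radius $<\rho$. Then $u\circ\phi_x$ is unbounded below, so for large $M$ it equals $-M-1$ at some point $\zeta_M$. By Theorem 2.1, (ii), it is $\leq-M$ within distance $\epsilon=e^{-c''M}$ of $\zeta_M$. It is bounded on a small disc about $0$. Apply the Cauchy--Schwarz inequality on the rays from $\zeta_M$ to this disc. We find that the inner integral is at least $c(x)M^2/|\log\epsilon|=c(x)M/c''$, with $c(x)>0$. By Fatou's lemma, such $x$ form a null set.

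Thus $\phi_x$ is defined on all of $\C$ for almost every $x$. In the quaternions, $\exp\frac\pi2(j\cos\theta+k\sin\theta)=e^{i\theta}j$. So $\theta\mapsto\phi_x(\frac\pi2e^{i\theta})$ is an integral curve of $\pm\xi_1$, and it has period $2\pi$. The time $2\pi$ flow of $\xi_1$ therefore fixes a set of positive measure, and is the identity.

\begin{Def}
A symplectic resolution $Y\to X$ is a {\em reduced cone} if $X$ is affine and $\C^*$ acts on $Y$ and $X$ compatibly, in such a way that $\omega$ has weight $2$ and every nonconstant homogeneous function has weight $\geq2$.
\end{Def}

\begin{Prop}
Let $\pi:Y\to X$ be a symplectic resolution and let $x\in X$. Over an analytic neighbourhood of $x$, $\pi$ is isomorphic to the product of a reduced cone with $\C^{2m}$, near the origin. If $\pi$ satisfies (S), so does the cone. If the leaf through $x$ is not a point, then $m>0$.
\end{Prop}

{\em Proof}. Identify $(X,x)$ with $(C,0)$. By Proposition 2.2, $\C^*$ acts on $C$, and the parallel symplectic form has weight $2$. The algebraic and analytic class groups of a graded rational singularity coincide [Fl]. So the transform of a $\pi$-ample divisor on a $\mathbf Q$-factorial terminalization of $C$ is equivalent to an algebraic divisor. Its ample model [BCHM] is a crepant morphism $Y_C\to C$ with the same germ as $\pi$. The action lifts to $Y_C$ (cf.\ [Na 2, Proposition A.7]). Hence $Y_C$ is smooth and symplectic, and it inherits (S).

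Let $0\neq f\in R_1$. The quaternionic structure sends $df$ to another parallel $(1,0)$-form. This form is $df'$, where $f'\in R_1$ is its contraction with the Euler field, and $\{f,f'\}$ is a nonzero multiple of $|df|^2$. So the Poisson bracket is nondegenerate on $R_1$. The Hamiltonian fields of $R_1$ commute and have weight $-1$. Their flows therefore split off the factor $R_1^*\cong\C^{2m}$ from $C$ and from $Y_C$, and the other factor is a reduced cone. If $R_1=0$, all brackets vanish at $0$, so $\{0\}$ is a leaf.

\section{Symmetric spaces and their flops}
Let $G$ be a simple group and let $P=P^+$ be the parabolic subgroup given by a Dynkin diagram with one marked vertex $\alpha$. Let $P^-$ be the opposite subgroup and let $\n^\pm$ be the nil-radicals. Then $G/P$ is a symmetric space when $\n^\pm$ are abelian.

\begin{Exam}
For a symmetric space $G/P$, the inverse image of each nilpotent orbit under the Springer map $T^*(G/P)\to\g$ is a single $G$-orbit. Besides $G/P$ and points, the fibres are as follows (cf.\ [C-F]).
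\begin{center}
\begin{tabular}{lll}
Type & $G/P$ & Other fibres\\ \hline
$A_{n-1}$ & Grassmannian $G(k,n)$, $2k\leq n$ & $G(k-i,n-2i)$\\
$B_n$, $D_n$ & quadric & $\PP^1$\\
$C_n$ & Lagrangian Grassmannian $LG_n$ & $LG_{n-i}$\\
$D_n$ & spinor variety $S_n$ & $S_{n-2i}$\\
$E_6$ & Cayley plane & $\PP^5$\\
$E_7$ & Freudenthal variety & $Q^{10}$, $\PP^1$
\end{tabular}
\end{center}
So (S) holds. By [Na 1, Proposition 3.3], the Springer map is small exactly for $G(k,n)$ with $2k<n$, for $S_n$ with $n$ odd, and for the Cayley plane. Their flops are the Mukai flops of type $A_{n-1,k}$, $D_n$ and $E_{6,I}$.
\end{Exam}

For any marked vertex $\alpha$, let $z$ be the central element of the Levi subalgebra with $\alpha(z)=1$, and put
$$\T^\pm:=G\times^{P^\pm}(\C z\oplus\n^\pm).$$
Let $\lambda:\T^\pm\to\C$ be the coefficient of $z$. The central fibres are $T^*(G/P^\pm)$. Over $\lambda\neq0$ both fibres are the adjoint orbit of $\lambda z$. The resulting birational map from $\T^+$ to $\T^-$ is a flop: it is an isomorphism in codimension one, and it takes an ample bundle to the inverse of an ample bundle.

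The same picture exists for any reduced cone $Y\to X$ with $b_2(Y)=1$ ([Na 2], [Na 3]). Let $\lambda:\Y\to\C$ be the universal Poisson deformation. It is $\C^*$-equivariant, and $\lambda$ has weight $2$. The map $\Y\to\mathcal X:=\mathrm{Spec}\,H^0(\0_\Y)$ is projective, and it is an isomorphism over $\lambda\neq0$. If $\mathcal L$ is ample on $\Y$, the flop
$$\Y':=\mathrm{Proj}\bigoplus_{j\geq0}H^0(\Y,\mathcal L^{-j})$$
is again smooth over $\C$, with a relative symplectic form of weight $2$.

A formal section $\gamma$ of $\Y\to\C$ at $\lambda=0$ lifts to a section $\gamma'$ of $\Y'$. We obtain two $\C[[\lambda]]$-lattices in one vector space:
$$\Lambda:=\gamma^*T_{\Y/\C},\qquad \Lambda':=\gamma'^*T_{\Y'/\C}.$$

\begin{Prop}
Let $\Phi$ be the fibre of $Y\to X$ through $p:=\gamma(0)$. Assume that $\Phi$ is a symmetric space and that $Y$ is isomorphic to $T^*\Phi\times\C^{2m}$ near $\Phi$. Then $\lambda\Lambda'\subset\Lambda$, and the image of $\lambda\Lambda'$ in $\Lambda/\lambda\Lambda=T_pY$ is $T_p\Phi$.
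\end{Prop}

{\em Proof}. If $\Phi$ is a point, then $\Lambda=\Lambda'$. Let $\Phi=G/P$. Give weight $2$ to the covectors and weight $1$ to $\C^{2m}$, and expand $\omega$ by weight along $\Phi$. Since $\Phi$ has no holomorphic forms of positive degree and $T_\Phi$ is simple, the lowest term has weight $2$. It is the sum of a multiple of the canonical form and a constant form on $\C^{2m}$. It is nondegenerate because $\omega$ is. Moser's argument removes the higher terms. So we may assume that $\omega$ is standard on the formal neighbourhood of $\Phi$.

Poisson deformations of this neighbourhood are classified by their periods in $H^2(\Phi,\C)$ ([K-V], [Na 2]). Both $\Y$ and $\T^+\times\C^{2m}$ have nonzero linear periods. Hence they are formally isomorphic along $\Phi$ after rescaling $\lambda$, and this identifies $\Y'$ with $\T^-\times\C^{2m}$.

The factor $\C^{2m}$ contributes equally to both lattices, so we drop it. Write $\gamma=[g(\lambda),\lambda z+v(\lambda)]$. Since $v(0)=0$, we can translate $\gamma$ by $G(\C[[\lambda]])$ to $[1,\lambda z]$. Inside $\g((\lambda))$ we then have
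$$\Lambda=(\lambda\n^-\oplus\n^+)[[\lambda]],\qquad\Lambda'=(\n^-\oplus\lambda\n^+)[[\lambda]].$$
The summand $\lambda\n^-$ of $\Lambda$ reduces to $T_p\Phi$, which proves the claim.

\begin{Lem}
Let $\sigma$ be an involution of a symmetric space $\Phi$. Let $Z$ be a component of $\Phi^\sigma$ with $b_2(Z)=1$, let $A$ be its normal bundle, and let $\ell\subset Z$ be a smooth rational curve. Let $H$ be the identity component of the centralizer of $\sigma$ in $\mathrm{Aut}(\Phi)$. Then the $H$-translates of the positive part of $A|_\ell$ span $A$.
\end{Lem}

{\em Proof}. We may assume $A\neq0$. Decompose the simple Lie algebra $H^0(T_\Phi)$ as $\h_+\oplus\h_-$ under $\sigma$. Then $\h_+$ generates $T_Z$ and $\h_-$ generates $A$. So $H$ is transitive on $Z$. The nil-radical $\mathfrak u\neq0$ of an isotropy subalgebra of $\h_+$ lies in the abelian nil-radical of the corresponding parabolic subalgebra of $\h_+\oplus\h_-$. Hence it acts trivially on the tangent space of $\Phi$, and $A$ is a sum of irreducible homogeneous bundles. It suffices to show that each of them has positive degree on $\ell$.

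A summand of degree zero is globally generated with $c_1=0$. So it is the trivial bundle attached to a quotient $\h_+$-module of $\h_-$. The ideal $\mathfrak k\subset\h_+$ generated by $\mathfrak u$ acts trivially on this module. But $\h_-$ is either irreducible or the sum of two dual irreducible modules. Hence $\mathfrak k$ centralizes $\h_-$ and is a nonzero proper ideal of $\h_+\oplus\h_-$, a contradiction.

\section{Main Theorem}

\begin{Thm}
Let $\pi:Y\to X$ be a symplectic resolution.

(i) Every fibre of $\pi$ is smooth with $b_2\leq1$ if and only if, over an analytic neighbourhood of each point of $X$, $\pi$ is isomorphic to the germ at the origin of
$$T^*\Phi\times\C^{2m}\to\mathrm{Spec}\,H^0(\0_{T^*\Phi})\times\C^{2m}$$
for a symmetric space $\Phi$.

(ii) If moreover $\pi$ is small, then its flop is, near each nontrivial fibre, a trivial family of Mukai flops of type $A$, $D$ or $E_{6,I}$.
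\end{Thm}

\begin{Rque}
No assumption is made on the dimensions of the fibres, on their normal bundles, or on their scheme structure. In (ii), the flop is $\mathrm{Proj}\bigoplus\pi_*L^{-j}$ for a $\pi$-ample bundle $L$.
\end{Rque}

The ``if'' part of (i) is Example 3.1, and (ii) follows from (i) and the same example. For the ``only if'' part we use Proposition 2.3 and induction on the dimension of the reduced cone. Every nonzero point of a cone lies on a leaf of positive dimension. So we may assume the following until the end of the proof.
\begin{quote}
$\pi$ is a reduced cone of dimension $2n>0$ satisfying (S), and the local description in (i) holds at every $x\neq0$.
\end{quote}

Put $F:=\pi^{-1}(0)$ and $\sigma:=-1\in\C^*$. We use the decomposition of [BB]. Let $F_i\subset F$ be the components of $Y^{\C^*}$, and let $\nu_i$ be the number of negative weights of $T_Y|_{F_i}$. The cell of points which tend to $F_i$ as $t\to0$ has codimension $\nu_i$. Let $F_0$ be the component whose cell $U$ is open. Since $\omega$ pairs the weights $a$ and $2-a$, we have
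$$T_Y|_{F_0}=T_{F_0}\oplus W\oplus\Omega^1_{F_0},$$
with weights $0,1,2$. The bundle $W$ is symplectic. Put $N:=W\cap T_F$; this is an isotropic subbundle.

\begin{Lem}
(i) At a fixed point, the weights of $T_F$ lie in $\{-1,0,1\}$ and those of $T_Y$ lie in $\{-1,\dots,3\}$. The components of $Y^\sigma$ are the bundles $T^*F_i$.

(ii) We have $b_2(F_0)=1$, $\nu_i\geq2$ for $i\neq0$, and $H^0(F_0,W)=0$.

(iii) $F_0=G/P$, where $G=\mathrm{Aut}^0(F_0)$ is simple and $P$ is a maximal parabolic subgroup.
\end{Lem}

{\em Proof}. (i): A point which has a limit as $t\to\infty$ lies in $F$. So $T_F$ contains all weight spaces of weight $\leq0$. Being isotropic, it has no weight $\geq2$. Suppose that $T_F$ has a weight $-j\leq-2$. Then $\C^*$ acts nontrivially on a component of the fixed locus of the $j$-th roots of unity in $F$. At the source of that component there is a positive weight divisible by $j$, which is impossible. The claim on $T_Y$ follows by duality.

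Thus $Y^\sigma$ has only the weights $0$ and $2$. Each of its components contains a single $F_i$, namely its source, and is the total space of the weight two bundle $\Omega^1_{F_i}$.

(ii): We have $b_2(F)=b_2(F_0)+\#\{i:\nu_i=1\}$. Suppose that $F_0$ is a point. Then $U=W$ and $F\cap U=N$. Let $\varphi\neq0$ be a linear form on $W$ which vanishes on $N$. It has weight one and vanishes on $F$. It can have a pole only along the cell of an $F_i$ with $\nu_i=1$, and there is at most one such cell.

Near a point of $F_i$ this cell is $\{v=0\}$, where $v$ is the only coordinate of negative weight. Write $\varphi=h/v^j$ with $h|_{v=0}\neq0$. Then $h$ has weight $1-j\geq0$. If $j=1$, then $h|_{F_i}\neq0$, although $h$ vanishes on $F$. So $\varphi$ is regular on $Y$, contrary to Definition 1.

Hence $\dim F_0>0$, and the first two claims follow. Now $Y\setminus U$ has codimension $\geq2$. So $H^0(W^*)$ is the space of weight one functions on $Y$, which is zero.

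(iii): The map $T^*F_0\to X$ is proper, and the inverse image of $0$ is the zero section. So $T_{F_0}$ is nef. The map is generically finite, because $T^*F_0$ is a symplectic submanifold. So the top Segre number of $T_{F_0}$ is positive, and $F_0$ is Fano by [DPS, Corollary 2.6 and Proposition 3.10]. A Fano manifold with nef tangent bundle is rational homogeneous by [J-L, Corollary 37.2]. This is our only use of [J-L].
\vspace{0.2cm}

In particular $b_2(Y)=b_2(F)=1$. Fix an ample bundle $L$ on $Y$. Its weights give numbers $w_i$ such that the closure of an orbit running from $F_i$ to $F_j$ has degree $w_j-w_i$. By Lemma 4.3, (i), such a closure is a smooth rational curve. If $F\neq F_0$, let $F_1$ be a component with the smallest $w_i$, $i\neq0$, and fix a point $y_1\in F_1$.

\begin{Lem}
Assume $F\neq F_0$. The orbits ending at $y_1$ are parametrized by $\Pi=\PP^{\nu_1-1}$. Their starting points define a morphism $\rho:\Pi\to F_0$, and $\rho^*N$ contains $\0_\Pi(1)$ as a subbundle.
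\end{Lem}

{\em Proof}. The points which tend to $y_1$ as $t\to\infty$ form a vector space $\C^{\nu_1}$ of weight $-1$. By the choice of $F_1$, its nonzero points lie in $F\cap U$, which is the total space of $N$ with weight one. An equivariant map from $\C^{\nu_1}\setminus\{0\}$ to the complement of the zero section in $N$ is exactly a map $\rho$ together with a subbundle $\0(1)\subset\rho^*N$.
\vspace{0.2cm}

Let $\T$ be the component of $\Y^\sigma$ containing $F_0$. As in Lemma 4.3, (i), it is a vector bundle over $F_0$, and $\lambda$ exhibits it as an extension of $\0$ by $\Omega^1_{F_0}$. The extension does not split, since $\lambda^{-1}(1)$ is affine. As $h^{1,1}(F_0)=1$, we can identify $\T$ with the family $\T^+$ of Section 3. The normal bundle of $\T$ in $\Y$ has the single weight one along $F_0$. It is therefore the pull-back of $W$, with $t\in\C^*$ acting by $t$.

For $p\in T^*_yF_0\setminus\{0\}$, let $\Phi_p$ be the fibre of $\pi$ through $p$. It is a symmetric space on which $\sigma$ acts. Let
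$$A_p\subset W_y$$
be the $(-1)$-eigenspace of $\sigma$ on $T_p\Phi_p$.

Let $B\subset F_0$ be the open $P^-$-orbit and let $D$ be its complement, a prime divisor. Take $0\neq f\in\g_{-\alpha}$. For $g\in P^-$, the curve
$$y_g(\lambda):=g\exp(f/\lambda)P$$
lies in $B$ for $\lambda\neq0$, and meets $D$ transversally at $y_g(0)=gs_\alpha P$. These points fill an open subset of $D$. Regard $p_0:=(s_\alpha P,f)$ as a point of $T^*F_0\subset F_0\times\g$.

\begin{Prop}
(i) $F_0$ is a symmetric space.

(ii) $W|_B$ has a frame such that, for every member $s$ and every $g\in P^-$, the limit of $\lambda\,s(y_g(\lambda))$ at $\lambda=0$ exists and lies in $A_{gp_0}$.
\end{Prop}

{\em Proof}. Let $\T'\subset\Y'$ be the closure of $\T|_{\lambda\neq0}$; it is a component of $(\Y')^\sigma$. It is projective over the normalization $\mathrm{Spec}\,H^0(\0_\T)$ of the image of $\T$ in $\mathcal X$. This morphism is small, because the central fibre of $\T'$ is a union of symplectic submanifolds. Since $\mathcal L^{-1}$ is ample on $\T'$, we get $\T'=\T^-$.

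Let $E=\C z\oplus\n^-$ be the fibre of $\T^-$ over the base point. Its slice $\{\lambda=1\}$ projects isomorphically onto $B$ when regarded in $\T^+$. Write $q(y)$ for the point of this slice over $y\in B$. Consider
$$\gamma_g(\lambda):=\mathrm{Ad}_g(\lambda z+f)=\lambda\,\mathrm{Ad}_{g\exp(f/\lambda)}z .$$
This is a section of $E\subset\Y'$. It is also a section of $\T^+\subset\Y$, where it passes through $gp_0$. For $t^2=\lambda\neq0$ we have $\gamma_g(\lambda)=t\cdot q(y_g(\lambda))$. Since $\pi(gp_0)\neq0$, Proposition 3.2 applies to $\gamma_g$. It applies to the two eigenspaces of $\sigma$ separately.

(i): An element $e\in\n^-$ defines a constant vector field $\tilde e$ on $E$, and hence a vector field $s_e$ on $B$. The projection $\T^+\to F_0$ sends $\lambda\tilde e(\gamma_g(\lambda))$ to $s_e(y_g(\lambda))$. By Proposition 3.2, $s_e$ has no pole along $D$. We obtain a $P^-$-equivariant injection $\n^-\to H^0(T_{F_0})=\g$ whose image is abelian. Comparing weights of a maximal torus, we see that the image is $\n^-$.

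(ii): The normal bundle of $\T'$ is equivariantly trivial on $E$. Choose a homogeneous frame, and let $\tilde e$ be a member of weight $w$, so that $t_*\tilde e=t^w\tilde e$. The weights $w$ are odd. By the symplectic pairing they are symmetric under $w\mapsto2-w$. The sections $s(y):=\tilde e(q(y))$ form a frame of $W|_B$, and
$$\lambda\,\tilde e(\gamma_g(\lambda))=\lambda^{(3-w)/2}\,s(y_g(\lambda)).$$
By Proposition 3.2, the left side has a limit in $A_{gp_0}$. If $w\geq3$, then $s$ is regular on $F_0$, contrary to Lemma 4.3, (ii). So every $w$ equals $1$, and (ii) follows.
\vspace{0.2cm}

We next compare $A_p$ with $N$. Call a map $\iota:\PP^1\to F_0$ {\em general} if the splitting type of $\iota^*W$ is unchanged by small deformations of $\iota$.

\begin{Lem}
If $\iota$ is general, the positive part of $\iota^*W$ lies in $\iota^*N$.
\end{Lem}

{\em Proof}. Write $U=\mathrm{Spec}_{F_0}\bigoplus\mathcal A_j$. Then $\mathcal A_1=W^*$, and
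$$0\to S^2W^*\to\mathcal A_2\to T_{F_0}\to0$$
is exact. The Poisson action of $\mathcal A_2$ on $\mathcal A_1$ identifies this with the Atiyah sequence of the symplectic bundle $W$.

Take any $\beta:\0(1)\to\iota^*W$. It lifts to an equivariant morphism from the total space of $\0(1)$ to $U$ if $\beta^2:\iota^*S^2W^*\to\0(-2)$ extends to $\iota^*\mathcal A_2$. By Serre duality, the obstruction is the composite
$$H^0(\iota^*T_{F_0})\to H^1(\iota^*S^2W^*)\stackrel{\beta^2}{\to}H^1(\0(-2)).$$
The first arrow is the Kodaira--Spencer map of the family $\iota^*W$ over the smooth space $\mathrm{Hom}(\PP^1,F_0)$. It vanishes since $\iota$ is general. So the morphism exists. The total space of $\0(1)$ has only constant functions, so its image lies in $F$. Hence $\beta$ takes values in $\iota^*N$.

\begin{Prop}
Put $\E:=G\cdot p_0\subset T^*F_0$. For all $p$ in a nonempty analytic open subset of $\E$ we have $A_p\subset N_y$, where $y$ is the base point of $p$.
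\end{Prop}

{\em Proof}. We may assume $W\neq0$. Since $F_0$ is a symmetric space, $\alpha$ is long, and $\E$ is the inverse image of the minimal nilpotent orbit under the Springer map $\mu$ of $F_0$.
\vspace{0.12cm}

(a) {\em $F_0$ is not a projective space}. Then the minimal orbit is not dense in the image of $\mu$. For $p\in\E$, the fibre $Z$ of $\mu$ through $p$ has positive dimension, and $b_2(Z)=1$ by Example 3.1. It embeds in $F_0$ as a translate of a Schubert variety, so it contains a line. All lines of $F_0$ are conjugate under $G$. Hence, for general $p$, $Z$ contains a line $\ell$ which is general in the above sense.

Now $Z$ is a component of $\Phi_p^\sigma$, and its normal bundle $A$ is a subbundle of $W|_Z$. Let $H$ be as in Lemma 3.3. For $h\in H$ near $1$, the line $h\ell$ is still general. By Lemma 4.6, the $h$-translate of the positive part of $A|_\ell$ lies in $N$. This is a Zariski closed condition on $h$, so it holds for every $h\in H$. By Lemma 3.3, $A\subset N|_Z$.
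\vspace{0.12cm}

In the remaining cases $F_0=\PP^k$. Then $\E=T^*\PP^k\setminus\PP^k$, and each $p\in\E$ is an isolated point of $\Phi_p^\sigma$. So $A_p=T_p\Phi_p$.
\vspace{0.12cm}

(b) {\em $F=F_0=\PP^k$}. We show that $\Phi_p$ is a point. Suppose that it is not. Here $Y=U$, and $\Phi_p^\sigma\subset T^*\PP^k$ is finite. Each line of $\Phi_p$ through $p$ is $\sigma$-stable and contains a second fixed point. So there are finitely many such lines, and $\Phi_p=\PP^1$. Let $L$ be the pull-back of $\0(1)$ by $U\to\PP^k$. This projection is $\sigma$-invariant, so $L\cdot\Phi_p$ is even.

By the local description, $\Phi_p$ is a fibre of the ruling of an irreducible exceptional divisor $\Sigma$, and $\Sigma\cdot\Phi_p=-2$. Since $b_2(Y)=1$, $\Sigma$ contains every complete curve of $Y$.

The canonical bundle of $\Y$ is trivial. So a line of $F$ moves in $\Y$, hence in $Y$, in a family of dimension $\geq2n-2>2k-2$. A general member lies in a fibre $\Phi$ over a nonzero point. If $d=\dim\Phi$, the leaf through this point has dimension $2n-2d$. So $\Phi$ contains a family of lines of dimension $\geq2d-2$, and $\Phi=\PP^d$. As $\Phi\subset\Sigma$ and $T^*\PP^d$ has a small contraction for $d\geq2$, we get $d=1$. Then the ruling of $\Sigma$ has $L$-degree one, a contradiction.
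\vspace{0.12cm}

(c) {\em $F\neq F_0=\PP^k$}. Let $\rho:\Pi\to\PP^k$ be as in Lemma 4.4. If $\rho$ were submersive everywhere, it would be an isomorphism, and $\0(1)\subset W$ would contradict $H^0(W)=0$. Take an orbit closure $\Gamma\in\Pi$ at which $\rho$ is not submersive.

The bundle $T_Y|_\Gamma$ is a sum of equivariant line bundles. Say that a summand has type $(a,b)$ if its weights are $a$ at $\rho(\Gamma)$ and $b$ at $y_1$. The weights $j$ of its $H^0$ are those with $b\leq j\leq a$, and the section of weight $a$ is nonzero at $\rho(\Gamma)$. The weights of its $H^1$ satisfy $a<j<b$.

Suppose that all $k$ summands with $a=0$ have $b=-1$. Their invariant sections vanish at $y_1$, so they are tangent vectors to $\Pi$. They span $T_{\rho(\Gamma)}\PP^k$, contrary to the choice of $\Gamma$. Hence there is a summand of type $(0,b)$ with $b\geq0$, and dually one of type $(2,2-b)$. The latter has a section of weight $2$ whose value at $\rho(\Gamma)$ is a nonzero covector.

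Near $\Gamma$, the space $\mathrm{Hom}(\PP^1,Y)$ is the zero locus of an equivariant map $H^0(T_Y|_\Gamma)\to H^1(T_Y|_\Gamma)$ without linear terms. The target has weights $\leq2$ by Lemma 4.3, (i). So this map vanishes on the weight two subspace, and our section is unobstructed. We get a point $p\in\E$ and a map $\iota:\PP^1\to\Phi_p$ with the following property.
\begin{quote}
$(*)$ $\iota$ is $\sigma$-equivariant of degree $w_1-w_0$, it is immersive at $0$, $\iota(0)=p$, and $\iota(\infty)\in T^*F_1$.
\end{quote}

Any map with $(*)$ satisfies $\iota'(0)\in N_y$. Indeed, the limit of $t\cdot\iota$ as $t\to0$ is a connected invariant cycle of degree $w_1-w_0$ which meets $F_0$ and $F_1$. By the choice of $F_1$, it is a single orbit closure with multiplicity one. So no bubble occurs in the limit of stable maps, and the tangent lines at the marked point converge. These lines are all equal to $\C\iota'(0)\subset W_y$, and their limit lies in $N_y$.

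Let $K$ be a $\sigma$-stable Levi subgroup of the stabilizer of $p$ in $\mathrm{Aut}^0(\Phi_p)$. It acts faithfully and irreducibly on $T_p\Phi_p$, where $\sigma$ acts by $-1$. So it commutes with $\sigma$. Since $K$ is connected, all $K$-translates of $\iota$ satisfy $(*)$. Their tangent vectors span $T_p\Phi_p$, and hence $A_p\subset N_y$.

It remains to move $p$. Let $Y_S$ be the inverse image of the leaf through $\pi(p)$; near $\Phi_p$ it is $\Phi_p\times\C^{2m}$. Its normal space at $p$ is dual to $T_p\Phi_p$, so $\sigma$ acts there by $-1$. Therefore $\E\subset Y_S$ near $p$. As $\iota^*T_{Y_S}$ is globally generated, $\iota$ deforms $\sigma$-equivariantly so that $\iota(0)$ is any nearby point of $\E$. These deformations satisfy $(*)$, and the proposition is proved.
\vspace{0.2cm}

We can now finish the proof of Theorem 4.1. Replace the pair $(P^+,P^-)$ by a conjugate such that $P^-p_0$ meets the open set of Proposition 4.7. This is possible for a nonempty open set of conjugating elements. The frame of Proposition 4.5 has at most simple poles along $D$, and its residues lie in $N$ on an open subset of $D$. Its image in $W/N$ is therefore regular on $F_0$, and generates $W/N$ on $B$. The big cells obtained in this way cover $F_0$. So $W/N$ is globally generated.

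It follows that $N\subset N^\perp\cong(W/N)^*$ is a subbundle of a trivial bundle. If $F\neq F_0$, Lemma 4.4 then embeds $\0(1)$ in a trivial bundle on $\PP^{\nu_1-1}$. This is impossible, since $\nu_1\geq2$. Hence $F=F_0$ and $N=0$. Now $W$ is globally generated and has no sections, so $W=0$. Thus $U=T^*F_0$ is both open and closed in $Y$. We conclude that $Y=T^*F_0$, and $F_0$ is a symmetric space by Proposition 4.5, (i).

\begin{Exam}
One smooth Lagrangian fibre does not give a cotangent bundle. Let $x\in\mathfrak{sp}(4)$ be a nilpotent element of rank one, with image $\C v$. Its Springer fibre consists of the flags $V_1\subset V_2$ with $V_2$ Lagrangian and $v\in V_2$. This is the surface $\PP(\0\oplus\0(-1))$ over $\PP^1$. It is the central fibre of the resolution of a four-dimensional Slodowy slice, and it is not homogeneous. The fibres over the subregular points of the slice are reducible.
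\end{Exam}

\begin{Exam}
Smoothness cannot be weakened to irreducibility. The fibres of $\mathrm{Hilb}^3(\C^2)\to S^3\C^2$ are points, lines, and cones over the twisted cubic. They are irreducible with $b_2\leq1$, but the last is not a symmetric space.
\end{Exam}

\end{document}
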